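# A single rotating black hole in the Bertotti–Robinson universe: Existence and an optimal singularity bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A four-parameter family of stationary axisymmetric Einstein–Maxwell spacetimes is constructed, each containing one rotating charged black hole in an external field of Bertotti–Robinson (BR) type. The Kerr–BR solution and its charged extension are now known to contain a second black hole, a naked Kerr-type ring singularity and closed timelike curves. The new family has none of these. Its only defect outside the horizon is a circular string of negative tension on the equator of the BR sphere. A three-parameter subfamily tends to the BR universe at both infinities, and the Kerr–Newman metric is recovered as the field is switched off. The static uncharged members are explicit, while the others are the unique solutions of an elliptic problem. We also prove that the string is unavoidable: for any number of rotating charged black holes on the axes, its excess angle is positive and obeys a sharp lower bound, which our static solutions attain. A phantom scalar field can replace the string, and the exterior is then completely smooth.

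## I. Introduction

Much of what is known about black holes comes from a few exact solutions, above all the Kerr and Kerr–Newman metrics. These describe isolated objects, whereas astrophysical black holes are surrounded by magnetic fields. Ernst and Wild [1] included such a field by placing the black hole in the Melvin universe. A homogeneous alternative is the Bertotti–Robinson (BR) universe $\mathrm{AdS}_2\times S^2$ [2]. Alekseev and García [3] placed a static black hole in it, at the price of a naked singularity at the antipodal point of the sphere [4].

A rotating solution, the *Kerr–BR* black hole of algebraic type D, was found by Podolský and Ovcharenko [5]. It has since been given an independent charge [6], acceleration and NUT parameters [7], and scalar fields [8].

The global structure of these metrics was clarified only recently. Zhou, Fu, Cao and Cai [9] showed that the exterior of the Kerr–Newman–BR spacetime, once extended to its two BR infinities, contains *two black holes and a naked ring singularity* surrounded by closed timelike curves. Its static limit is the Alekseev–García geometry. The multi-centre BR solutions of [10] are of a different kind, with extremal horizons only.

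This raises two questions. Is there a spacetime with just one non-extremal rotating black hole between the two BR infinities? And what is the least singular behaviour that it must have? Rigidity results for $\mathrm{AdS}_2\times S^2$ [11] suggest that some defect has to remain, but they do not say where it is or how large.

We answer both questions. Theorem 1 gives a single black hole with regular axes and no closed timelike curves, whose only exterior defect is a circular string. Theorem 2 shows that this string cannot be removed and bounds its strength sharply. We do not have a closed form for the rotating members. They are defined by a boundary value problem, for which we prove existence, uniqueness and regularity.

The construction combines Sommerfeld's branched potentials [12] with Weinstein's harmonic maps with prescribed singularities [13]. Strings of negative tension are familiar from ring wormholes [14]. Theorem 2 is close in spirit to the recent sign theorems for axial struts in asymptotically flat spacetimes [15], although it concerns a different defect.

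The solutions are presented in Sec. II and analysed in Sec. III. A regularity lemma is proved in the Appendix.

## II. The metric and the electromagnetic field

On the strip $u\in\mathbb R$, $0<\theta<\pi$ we use the notation
$$
\zeta=u+i\theta,\qquad R=\sinh u=\tan\eta,\qquad x=\cos\theta,\qquad z+i\rho=\sinh\zeta .
$$
The lines $\theta=0$ and $\theta=\pi$ are called the north and south edges. The metric and the Maxwell field are
$$
B^2ds^2=e^{2W}\big[-\cosh^2\!u\,dt^2+e^{2\gamma}(du^2+d\theta^2)\big]+e^{-2W}\sin^2\!\theta\,(d\varphi-\omega\,dt)^2, \tag{1}
$$
$$
BF=d(\operatorname{Re}\chi)\wedge(d\varphi-\omega\,dt)+\rho\,e^{2U}dt\wedge *d(\operatorname{Im}\chi). \tag{2}
$$
Here $U=W-\ln\sin\theta$, $*du=d\theta$, $*d\theta=-du$, and $\varphi$ has period $2\pi$. The BR universe with field strength $B$ is $W=\gamma=\omega=0$, $\chi=1+\cos\theta$.

Let $v$ be the twist potential, and put
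$$
\Theta=dv-\operatorname{Im}(\bar\chi\,d\chi),\qquad \mathcal E=e^{-2U}+|\chi|^2+2iv .
$$
By the standard reduction [16, 13], the Einstein–Maxwell equations consist of
$$
\Delta U=e^{2U}|\nabla\chi|^2+2e^{4U}|\Theta|^2,\qquad
\operatorname{div}(e^{2U}\nabla\chi)=2i\,e^{4U}\Theta\cdot\nabla\chi,\qquad
\operatorname{div}(e^{4U}\Theta)=0, \tag{3}
$$
and two quadratures, which are integrable by (3):
$$
d\omega=2\rho\,e^{4U}*\Theta,\qquad
\mathcal D\gamma=\frac{i\rho\,H}{\cosh\zeta},\qquad \mathcal D=\partial_u-i\partial_\theta, \tag{4}
$$
$$
H=|\Phi_u|^2-|\Phi_\theta|^2-2i\langle\Phi_u,\Phi_\theta\rangle+\frac1{\sin^2\theta}. \tag{5}
$$

The operators in (3) are those of the auxiliary manifold $\mathcal M=\mathbb R\times S^2$ with metric $dR^2+(1+R^2)d\Omega^2$. The equations say that $\Phi=(U,\chi,v)$ is a *harmonic map* from $\mathcal M$ to the complex hyperbolic plane, with metric
$$
dU^2+e^{2U}|d\chi|^2+e^{4U}\Theta^2
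$$
and sectional curvature in $[-4,-1]$. The norms in (5) refer to this metric. We use the following isometries:

- translations $(\chi,v)\mapsto(\chi-c,\ v-v_0-\operatorname{Im}\bar c\chi)$, which leave (1) and (2) unchanged;
- dilations $(\mathcal E,\chi)\mapsto(\lambda^2\mathcal E,\lambda\chi)$;
- conjugation $(\mathcal E,\chi)\mapsto(\bar{\mathcal E},\bar\chi)$;
- inversion $(\mathcal E,\chi)\mapsto(1/\mathcal E,\chi/\mathcal E)$.

*The potential of the horizon.* For a source at $R=R'$ on the north edge, define
$$
G=\frac{\pi-\sigma}{\pi D},\qquad \cos\sigma=\frac{RR'+x}{\sqrt{(1+R^2)(1+R'^2)}},\qquad D=\sqrt{\rho^2+(z-R')^2}=\frac{\sin\sigma}{\cos\eta\cos\eta'} . \tag{6}
$$
This is Sommerfeld's kernel [12]. To verify that it is harmonic, note that $\sigma$ is the geodesic distance on the unit three-sphere $d\eta^2+\cos^2\!\eta\,d\Omega^2$. One has $\Delta(f\cos\eta)=\cos^5\!\eta\,(\Delta_{S^3}-1)f$, and $f=(\pi-\sigma)/\sin\sigma$ satisfies $\Delta_{S^3}f=f$.

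The Newtonian kernel $1/D$ has two poles on $\mathcal M$, at $\sigma=0$ and $\sigma=\pi$. The kernel $G$ has only the first, and $G-1/D$ is smooth there. Also, $G=O(1/|R|)$ at both ends. We put
$$
V=\frac12\int_{-k}^{k}G\,dR',\qquad \psi=\operatorname{artanh}x-V. \tag{7}
$$
Let $\Gamma$ be the union of the south edge and the part $|R|\ge k$ of the north edge. It will be the rotation axis. The logarithms in $\psi$ cancel on the remaining segment, so $\psi$ is smooth and harmonic on $\mathcal M\setminus\Gamma$.

*The two ends.* At $R\to\pm\infty$ we prescribe the maps
$$
\Phi_\pm:\qquad(\mathcal E,\chi)=\frac{\big(4e^{\pm i\varepsilon},\ 2\sqrt{\cos\varepsilon}\;e^{\pm i\alpha}\big)}{1+e^{\pm i\varepsilon}\tan^2(\theta/2)} . \tag{8}
$$
They solve (3), have $H=0$, and give
$$
e^{2W}=1-\sin^2(\varepsilon/2)\sin^2\theta,\qquad\gamma=0,\qquad\omega=\pm R\sin\varepsilon . \tag{9}
$$
For $\varepsilon=0$ this is the BR universe with duality angle $\pm\alpha$. For $\varepsilon\neq0$ it is its rotating version, the extreme Kerr–Newman throat [17].

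Let $\mathcal T$ be the inversion followed by the translation with $c=\frac12\sqrt{\cos\varepsilon}\cos(\alpha-\varepsilon)$ and $v_0=0$. In the coordinates $(U,\chi,v)$,
$$
\mathcal T\Phi_\pm=(\operatorname{artanh}x+\ln2,\ \pm iq,\ \pm j),
$$
$$
q=\tfrac12\sqrt{\cos\varepsilon}\,\sin(\alpha-\varepsilon),\qquad j=-\tfrac18\big[\sin\varepsilon+\cos\varepsilon\sin2(\alpha-\varepsilon)\big].
$$
Choose a smooth odd function $\vartheta(s)$ equal to $1$ for $s\ge\frac12$, and define a *model map* $\Phi_0$ by
$$
\mathcal T\Phi_0=\big(\psi+\ln2,\ iq\,\vartheta(s),\ j\,\vartheta(s)\big),\qquad s=\frac{R}{\sqrt{k^2+1-x}} . \tag{10}
$$

**Theorem 1.** *Let $B>0$, $k>0$, $|\alpha|\le\pi/2$ and $|\varepsilon|<\pi/2$. There is exactly one harmonic map $\Phi$ on $\mathcal M\setminus\Gamma$ whose distance from $\Phi_0$ is bounded and tends to zero as $R\to\pm\infty$. With a suitable additive constant in $\gamma$, the solution (1), (2) has the following properties.*

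*(i) It is smooth in the open strip except at $\zeta_0=i\pi/2$, where the transverse metric has a conical point of total angle $2\pi(1+\delta)$ with $\delta>0$. The coordinate $t$ is a time function.*

*(ii) The segment $\theta=0$, $|R|\le k$ is a smooth non-degenerate Killing horizon with spherical sections. It has no magnetic charge, and its electric charge and angular momentum are*
$$
Q=\frac2B\sqrt{\cos\varepsilon}\,\sin\alpha,\qquad J=\frac{\sin\varepsilon-\cos\varepsilon\sin2\alpha}{B^2}. \tag{11}
$$

*(iii) The rest of both edges is a regular rotation axis, without struts.*

*(iv) As $R\to\pm\infty$, the solution tends smoothly to (8), (9), with $\omega=|R|\sin\varepsilon+o(|R|)$.*

The signs in (11) depend on the choice of orientation. The subfamily $\varepsilon=0$ has exact BR asymptotics, and its charge is tied to its spin by $J=-Q\cos\alpha/B$. The subfamily $\alpha=0$ consists of uncharged rotating black holes.

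Existence and uniqueness are proved next. Properties (i)–(iv) are proved in Secs. III A–E.

### A. Existence and uniqueness

We use four standard facts about maps into a complete simply connected manifold of negative curvature.

- **(F1)** The Dirichlet problem on a smooth compact domain has a unique harmonic solution [18].
- **(F2)** Harmonic maps with values in a fixed compact set satisfy interior bounds on all derivatives [18].
- **(F3)** For any two maps, $\Delta\operatorname{dist}(\Phi,\Phi')\ge-|\tau(\Phi)|-|\tau(\Phi')|$ weakly, where $\tau$ is the tension field [13].
- **(F4)** Sets of codimension two have zero capacity. They can therefore be ignored in the maximum principle for subharmonic functions that are bounded above.

In an orthonormal frame, the components of $\tau$ are the differences of the two sides of the three equations (3), multiplied by $1$, $e^{-U}$ and $e^{-2U}$ respectively.

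Where $|s|\ge\frac12$, the map (10) is a geodesic composed with a harmonic function, so its tension vanishes. The set $|s|\le\frac12$ is compact. It meets the north edge only in $|R|\le k/2$, where (10) is smooth. Near the south edge, $\psi-\ln\sin\theta$ is smooth, so $e^\psi$ and $\nabla\psi\cdot\nabla s$ are bounded. Hence $\tau(\Phi_0)$ is bounded and has compact support.

Exhaust $\mathcal M\setminus\Gamma$ by smooth compact axisymmetric domains. On each, let $\Phi_n$ be the harmonic map with boundary values $\Phi_0$. It is axisymmetric by uniqueness. Since $\Delta(\pi^2/4-\eta^2)=-2\cos^4\eta$, fact (F3) gives
$$
\operatorname{dist}(\Phi_n,\Phi_0)\le C(\pi^2/4-\eta^2)=O(1/|R|), \tag{12}
$$
with $C$ independent of $n$. By (F2), a subsequence converges locally smoothly to a harmonic map $\Phi$ that satisfies (12).

The distance between two such maps is bounded and subharmonic, and it tends to zero at both ends. By (F4) it vanishes, which proves uniqueness.

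### B. The case $Q=J=0$ is explicit

For $\alpha=\varepsilon=0$ the model map is itself harmonic, so $\Phi=\Phi_0$. This gives $\omega=0$ and
$$
e^W=\cosh V-\cos\theta\,\sinh V,\qquad BF=d(\tanh\psi)\wedge d\varphi, \tag{13}
$$
$$
\mathcal D\gamma=\frac{\cosh u}{\cosh\zeta}\Big[2\,\mathcal DV+i\sin\theta\,(\mathcal DV)^2\Big]. \tag{14}
$$
For $k=0$ we have $V=0$, which is the BR universe.

The difference from the earlier solutions is easy to see here. If $G$ is replaced by $1/D$ in (7), then (13) becomes
$$
e^{2W}=\frac{(S-2k\cos\theta)^2}{S^2-4k^2},\qquad S=D|_{R'=k}+D|_{R'=-k}.
$$
This is the Schwarzschild–BR metric of [5] in the form given in Eq. (A4) of [9]. Its antipodal singularity is the second pole of $1/D$, which $G$ does not have.

### C. The limit $B\to0$ is Kerr–Newman

Fix $Q$, $J$ and $m_0=k/B$. For small $B$, Eq. (11) determines $\alpha$ and $\varepsilon$, and gives
$$
q=-\tfrac14BQ+O(B^2),\qquad j=\tfrac18B^2J+O(B^3),\qquad c\to\tfrac12 .
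$$
Let $d$ be the distance in $\mathcal M$ from the midpoint of the horizon segment. On the set $|s|\le\frac12$, uniformly for small $k$,
$$
e^\psi+|\nabla s|\le\frac C{k+d},\qquad |\Delta s|+|\nabla\psi\cdot\nabla s|\le\frac C{(k+d)^2}.
$$
Near the north edge these bounds follow by scaling, because $\psi$ differs by a uniformly smooth function from the Schwarzschild expression $-\ln\rho-\frac12\int dR'/D$. Elsewhere they are immediate.

It follows that $|\tau(\Phi_0)|\le Ck/(k+d)^3$. Using the Newtonian potential of $|\tau(\Phi_0)|$ as the barrier in Sec. II A, we get
$$
\operatorname{dist}(\Phi,\Phi_0)\le C\,\frac{\ln(2+d/k)}{1+d/k}, \tag{15}
$$
with $C$ independent of $B$.

Up to a translation, $\mathcal T^{-1}$ is the Harrison transformation
$$
(\mathcal E,\chi)\mapsto\frac{\big(\mathcal E/c^2,\ -\chi-\mathcal E/c\big)}{c^2+2c\chi+\mathcal E}.
$$
Divide $(t,\rho,z)$ by $B$ and pass to the potentials $(\mathcal E/B^2,\chi/B)$. The transformation then tends to $(\mathcal E,\chi)\mapsto(16\mathcal E,-4\chi)$. So $\Phi_0$ tends to a map on $\mathbb R^3$ whose $U$ is that of the Schwarzschild metric of mass $m_0$, and whose remaining components are $(\chi,v)=\vartheta\,(iQ,2J)$.

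By (15), every subsequential limit of $\Phi$ is a harmonic map whose distance from this model is bounded and decays at infinity. The Kerr–Newman map with charge $Q$, $am=J$ and $m^2-a^2-Q^2=m_0^2$ has the same property. By (F3) and (F4), the two coincide. The Lemma below makes the convergence smooth up to the axis. The metric therefore converges locally to Kerr–Newman, after a constant shift of $\omega$.

In the subfamily $\varepsilon=0$, fixing $J$ gives $Q=O(B)$. The same argument applies, and the limit is the Kerr black hole.

## III. Physical analysis

### A. Singularities

The map $\Phi$ is smooth in the open strip, and so are $W$, $\omega$ and $F$. Since $g^{tt}<0$, the coordinate $t$ is a time function and there are no closed timelike curves.

Only $\gamma$ can be singular, and only at the zero $\zeta_0=i\pi/2$ of $\cosh\zeta$. Near it, (4) gives
$$
\mathcal D\gamma=\frac{H(\zeta_0)}{\zeta-\zeta_0}+O(1). \tag{16}
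$$
The model map is invariant under $u\to-u$ combined with conjugation, and by uniqueness so is $\Phi$. Hence $\langle\Phi_u,\Phi_\theta\rangle$ is odd in $u$, and $\delta=H(\zeta_0)$ is *real*. It follows that $\gamma$ is single-valued.

The function $\gamma-\delta\ln|\zeta-\zeta_0|$ is bounded near $\zeta_0$. Away from $\zeta_0$, the remaining Einstein equation, a consequence of (3) and (4), reads
$$
\gamma_{uu}+\gamma_{\theta\theta}=\sin^{-2}\theta-|\Phi_u|^2-|\Phi_\theta|^2 . \tag{17}
$$
The right side is smooth, so $\gamma-\delta\ln|\zeta-\zeta_0|$ is smooth at $\zeta_0$.

The transverse metric is therefore $|\zeta-\zeta_0|^{2\delta}|d\zeta|^2$ times a smooth positive function. This describes a *circular string* with total angle $2\pi(1+\delta)$ and tension $-\delta/4$. We prove $\delta>0$ in Sec. III E.

As at the tip of a wedge, the field and the curvature may be unbounded at the string. In an orthonormal frame, $F=O(|\zeta-\zeta_0|^{-\delta})$ and the curvature is $O(|\zeta-\zeta_0|^{-1-2\delta})$. Thus the field energy near the string is finite and the curvature is integrable. In contrast to a Kerr-type ring, the metric on the Killing orbits stays smooth and non-degenerate.

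### B. Horizon

The behaviour on $\Gamma$ is controlled by the following lemma. Regularity results of this kind are due to Weinstein, Li and Tian, and Nguyen [19]. We need uniform constants, so a proof is given in the Appendix.

**Lemma.** *Let $r$ be the radius in $\mathbb R^2$ and let $y\in\mathbb R^n$. Suppose that $\Phi$ is harmonic and rotation invariant on $\{0<r<1,\ |y|<1\}$, and lies within distance $K$ of the map $(-\ln r,0,0)$. Then $\hat U=U+\ln r$, $\chi/r^2$ and $v/r^4$ are smooth functions of $(r^2,y)$. On $\{r,|y|\le\frac12\}$, each of their derivatives is bounded in terms of $K$ and $n$.*

Equations (3) are unchanged by conformal changes of coordinates in the strip, provided $\rho$ is kept as the weight. At an ordinary point of $\Gamma$, the coordinates $(\rho,z)$ turn them into the harmonic map equations on flat $\mathbb R^3$. We then take $r=\rho$ and $n=1$.

At the pole $R=k$ we put $z-k+i\rho=\frac12(y+ir)^2$. Then $\rho=ry$, and the equations are those on flat $\mathbb R^2\times\mathbb R^2$, with radii $r$ and $y$. The axis is $r=0$, the horizon is $y=0$, and $\psi+\ln r$ is smooth. The other pole is the mirror image.

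In each case $\Phi_0$ stays at bounded distance from a geodesic ray parametrized by $-\ln r$. A translation moves the endpoint of this ray to the origin, so the Lemma applies.

We give the details at the pole. Ordinary points of the axis and of the horizon are simpler instances of the same calculation. Write
$$
B^2ds^2=e^{2\hat U}\big[-y^2dt^2+e^{2\nu}(dr^2+dy^2)\big]+e^{-2\hat U}r^2(d\varphi-\omega\,dt)^2 .
$$
The quadrature for $\gamma$ becomes
$$
\nu_y-i\nu_r=\frac{iry}{y+ir}\Big(|\Phi_y|^2-|\Phi_r|^2+\frac1{r^2}-2i\langle\Phi_y,\Phi_r\rangle\Big). \tag{18}
$$
By the Lemma, $|\Phi_y|^2$ and $|\Phi_r|^2-r^{-2}$ are smooth and even in $r$ and $y$. The function $\langle\Phi_y,\Phi_r\rangle+\hat U_y/r$ is smooth and odd in both.

Hence $\nu$ is even and has bounded gradient. It also satisfies the analogue of (17), whose right side is smooth, so it is smooth. Restricting (18) to the two boundaries gives
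$$
\nu=\text{const}\quad\text{on }y=0,\qquad\qquad \nu+2\hat U=\text{const}\quad\text{on }r=0. \tag{19}
$$
Similarly, (4) gives $\omega=\omega_H+y^2\varpi(r^2,y^2)$, with $\omega_H$ constant and $\varpi$ smooth.

Put $\kappa=e^{-\nu}|_{y=0}>0$. We show in Sec. III D that the second constant in (19) can be set to zero. Then (1) and (2) are smooth in the Kruskal coordinates $ye^{\pm\kappa t}$ and the Cartesian coordinates $re^{i(\varphi-\omega_Ht)}$. The segment is thus a bifurcate Killing horizon with surface gravity $\kappa$ and spherical sections.

The charges are read off from the axis values
$$
(\chi_\pm,v_\pm)=\big(2\sqrt{\cos\varepsilon}\,e^{\pm i\alpha},\ \pm2\sin\varepsilon\big)
$$
on the two sides of the horizon. The magnetic and electric charges are the real and imaginary parts of $(\chi_+-\chi_-)/2B$. After the translation that makes $\chi_++\chi_-=0$, the angular momentum is $(v_+-v_-)/4B^2$. This gives (11).

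### C. Asymptotics

Near an axis at large $|u|=u_0$, divide the coordinates $(\rho,z)$ by $\cosh u_0$, and translate $(\chi,v)$ so that they vanish on that axis. By (12), the Lemma applies with $K$ independent of $u_0$. So all derivatives of $W$, $\chi/\sin^2\theta$ and $v/\sin^4\theta$ with respect to $u$ and $x$ are uniformly bounded. Away from the axes the same follows from (F2).

Moreover,
$$
\operatorname{dist}(\Phi,\Phi_\pm)\le\operatorname{dist}(\Phi,\Phi_0)+V=O(1/|R|).
$$
By the Arzelà–Ascoli theorem, these three functions converge with all derivatives, up to the axes, to those of $\Phi_\pm$.

In particular, $H\sin\theta\to0$ uniformly, and (4) yields
$$
d\gamma\to0,\qquad \frac{d\omega}{\cosh u}\to\pm\sin\varepsilon\,du . \tag{20}
$$

### D. Regularity of the axes

An axis of (1) is free of conical defects exactly when $\gamma+2W=0$ on it. By (4), or equivalently (19), the function $\gamma+2W$ is constant on each of the three components of $\Gamma$.

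At either end, (20) gives $\gamma(u,0)-\gamma(u,\pi)\to0$, and (9) gives $W\to0$ at both poles. Each northern constant therefore equals the southern one. Since $\gamma$ is single-valued, one choice of its additive constant makes *all three axes regular simultaneously*.

With this choice, $\gamma\to0$ at both ends. This completes the proof of (ii)–(iv).

### E. The string cannot be removed

We now leave our family and consider any stationary axisymmetric electrovacuum with orthogonally transitive symmetries. We assume that its orbit space is conformally a strip joining two BR ends.

The form (1) is then no restriction. The area element $\rho$ of the Killing orbits is a positive harmonic function that vanishes on the edges. It therefore equals $(c_1e^u+c_2e^{-u})\sin\theta$, and both constants are positive because $\rho$ is unbounded at both ends. A shift of $u$ and a rescaling of $t$ give $\rho=\cosh u\sin\theta$.

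We allow finitely many black holes on either edge, with arbitrary charges and spins. A non-degenerate horizon is an interval $I_i$ of $R$. Let $V_i$ be its potential as in (7), reflected by $\theta\to\pi-\theta$ if it lies on the south edge. A degenerate horizon is a point $\zeta_j$ of an edge. We assume that $\Phi$ is smooth in the open strip, and that:

**(a)** $\chi$, $v$ and $W+\sum_iV_i-\sum_j\ln|\zeta-\zeta_j|$ are bounded near every point of the edges;

**(b)** $|\Phi_\theta|-1/\sin\theta\to0$ uniformly as $u\to\pm\infty$.

Condition (a) is the usual behaviour of the potentials at axes and horizons, and it even permits struts. Condition (b) holds whenever the fields tend smoothly to BR or to its rotating version, with any radius and duality angle at each end. The solutions of Theorem 1 satisfy both conditions.

**Theorem 2.** *Assume (a) and (b), and let $\ell=\sum_i\int_{I_i}dR/(1+R^2)$. Then*
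$$
\operatorname{Re}H(\zeta_0)\ \ge\ 1-\Big(1-\frac{\ell}{2\pi}\Big)^2 . \tag{21}
$$
*Equality requires that $\Phi$ takes values in a single geodesic and that no horizon is degenerate. In particular, if there is at least one black hole, the spacetime is not smooth at $\zeta_0$.*

*Proof.* Let $V_i^N$ be the potential of $I_i$ placed on the north edge. On the northern half $x\ge0$, compare the functions
$$
f=\operatorname{dist}\big(\Phi(u,\theta),\Phi(u,\pi-\theta)\big),
$$
$$
h=2\operatorname{artanh}x-\sum_i\big[V_i^N(u,\theta)-V_i^N(u,\pi-\theta)\big].
$$
The reflection $\theta\to\pi-\theta$ is an isometry of $\mathcal M$, so $f$ is subharmonic by (F3). The function $h$ is harmonic. Both vanish at $x=0$.

At the ends, (b) gives $f\le\int_\theta^{\pi-\theta}|\Phi_\theta|\,d\theta=2\operatorname{artanh}x+o(1)$. Hence $\limsup(f-h)\le0$ there.

Near the edges, (a) shows that $\chi$ and $v$ are bounded and that $U$ is bounded below. The distance of $\Phi$ from a fixed point is then at most $U+O(1)$. Therefore, locally near the north edge,
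$$
f\le U(u,\theta)+U(u,\pi-\theta)+O(1)\le h+O(1).
$$
At a degenerate horizon, or at its mirror image, the same estimate gives $f-h\to-\infty$.

By (F4), $f\le h$ everywhere. Divide by $2x$ and let $x\to0$ at $u=0$. Equation (6) gives
$$
\partial_xG\big|_{\zeta_0}=\frac1{\pi(1+R'^2)},
$$
and so
$$
|\Phi_\theta(\zeta_0)|\le1-\frac\ell{2\pi}.
$$
Since $\operatorname{Re}H(\zeta_0)=1+|\Phi_u|^2-|\Phi_\theta|^2$, this proves (21).

If equality holds, Hopf's lemma forces $f\equiv h$, which excludes degenerate horizons. Then $f$ is harmonic, and it is positive for $x>0$. In strictly negative curvature, the second variation of distance shows that the differentials of both maps are tangent to the geodesic joining their values. That geodesic is therefore fixed, and it contains the image of $\Phi$.

Finally, $0\le\ell<2\pi$. So $\operatorname{Re}H(\zeta_0)>0$ whenever there is a horizon of either kind. By (16), smoothness would require $H(\zeta_0)=0$. $\square$

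For the family of Theorem 1 we have $\ell=2\arctan k$, and thus
$$
\delta\ \ge\ \frac{\arctan k}{\pi}\Big(2-\frac{\arctan k}{\pi}\Big)>0 . \tag{22}
$$
This completes the proof of Theorem 1.

For the static solution (13), $\mathcal DV(\zeta_0)=(i/\pi)\arctan k$. Equation (14) then gives equality in (22), so *the bound is sharp*.

If $Q$ or $J$ is non-zero, $\Phi$ approaches three distinct boundary points on the three axes. It cannot lie in one geodesic, and the inequality is strict. At fixed $k$, rotation and charge therefore always increase the excess angle.

For a small static black hole of mass $m=k/B$, we have $\delta\simeq2k/\pi$. The tension $-\delta/4$ times the length $2\pi/B$ of the string is then $-m$. To leading order, the string carries exactly the negative mass that compensates the black hole.

### F. A smooth exterior with a phantom field

By Theorem 2, a smooth exterior requires a source other than the Maxwell field. The phantom scalar $\phi$ of the Ellis–Bronnikov wormhole [20] is enough. It contributes $-2\,\partial_\mu\phi\,\partial_\nu\phi$ to the Ricci tensor. A harmonic $\phi$ leaves (3) unchanged and replaces $H$ by $H-(\mathcal D\phi)^2$ [21].

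Take $\phi=\sqrt\delta\,\arctan R$. This is bounded and harmonic, with $(\mathcal D\phi)^2=\delta/\cosh^2u$. Using
$$
\mathcal D\ln\frac{|\cosh\zeta|}{\cosh u}=\frac{i\rho}{\cosh\zeta\,\cosh^2u},
$$
we find that the only change in (1) is
$$
e^{2\gamma}\ \longmapsto\ e^{2\gamma}\Big(1-\frac{\sin^2\theta}{\cosh^2u}\Big)^{-\delta}. \tag{23}
$$
The new factor equals $|\zeta-\zeta_0|^{-2\delta}$ times a smooth positive function, so it cancels the cone exactly. It equals one on both edges and tends to one at both ends.

Every member of our family thus gives a black hole of Einstein–Maxwell–phantom theory that is *smooth everywhere on and outside the horizon*. The charges, horizon geometry and asymptotics are unchanged.

### G. Thermodynamics

In the coordinates $(\rho,z)$, the area element of the horizon is $dz\,d\varphi/(\kappa B^2)$. All members therefore satisfy
$$
\kappa\,\mathcal A=\frac{4\pi k}{B^2},
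$$
where $\kappa$ refers to the dimensionless time $t$.

In the static case, (19) gives $\kappa=e^{2\hat U}$ at the pole. There $U\simeq\psi-\ln2$ and $\frac12\int dR'/D\simeq\frac12\ln(4k/y^2)$. Evaluating the smooth remainder $1/D-G=\sigma/(\pi D)$ at the pole, we obtain
$$
\mathcal A=\frac{16\pi}{B^2}\,\frac{k^2}{1+k^2}\,\exp\Big[-\frac1\pi\int_{-k}^k\frac{\arctan k-\arctan R'}{k-R'}\,dR'\Big]. \tag{24}
$$
For $k=Bm\to0$ this is the Schwarzschild value $16\pi m^2$. For $k\to\infty$ the integral tends to $\pi\ln2$, and $\mathcal A\to8\pi/B^2$. This is the area of two BR spheres, as expected when the black hole fills the throat.

## IV. Conclusions

We have constructed a single rotating charged black hole between two BR infinities. Like the Kerr–Newman–BR metric [6], it has four parameters and reduces to Kerr–Newman as the field is removed. It has no second black hole, no Kerr-type naked singularity and no closed timelike curves in its exterior, and all its axes are regular.

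One string of negative tension remains, and Theorem 2 shows that this is not a defect of the method. No arrangement of rotating, charged or extremal black holes on the axes can remove it. The least possible excess angle is given by (21), and the explicit solution (13) attains it. With the phantom field of Sec. III F, the exterior is smooth.

Theorem 2 concerns spacetimes with both BR ends. It does not apply when one end is replaced by a horizon, as in [10]. We have not studied stability, and a closed form for the rotating members remains to be found.

## Appendix: Proof of the Lemma

All constants depend only on $K$, $n$ and the order of differentiation. The domain is shrunk slightly at each step.

*Step 1: initial decay.* Let $X=e^{-2U}$. The function $U$ and its image $U+\ln|\mathcal E|$ under the inversion are Busemann functions. Since the curvature is at most $-1$, the Hessian of each is non-negative, and is at least the metric on the orthogonal complement of its gradient.

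Their sum is $N=\ln(|\mathcal E|/X)\ge0$, which is bounded along $\Phi$. The cosine of the angle between their gradients is $1-2X\operatorname{Re}\mathcal E/|\mathcal E|^2$. It lies between $1-2e^{-N}$ and $1-2e^{-2N}$, so $1-|\cos|\ge c_0N$ for some $c_0>0$. Composing with $\Phi$ gives
$$
\Delta N\ge c_0|\nabla U|^2N,\qquad\Delta U\ge0 .
$$

Choose $0<a<1$ with $8a^2\le c_0$, and put
$$
b=Ae^{-2aU}+C\big(|y-y_0|^2-\tfrac n2r^2\big).
$$
The second term is harmonic. Take $C$ large and then $A$ large. Then $b\ge\frac12Ae^{-2aU}$ everywhere, and $b\ge N$ on the outer boundary. Also,
$$
\Delta b\le4a^2|\nabla U|^2Ae^{-2aU}\le c_0|\nabla U|^2b .
$$
So $\max(N-b,0)$ is bounded and subharmonic, and it vanishes by (F4). At $y=y_0$ this gives $N\le Cr^{2a}$. Since $e^{2N}=(1+|\chi|^2/X)^2+4v^2/X^2$, we obtain
$$
|\chi|\le Cr^{1+a},\qquad|v|\le Cr^{2+a}. \tag{A1}
$$

*Step 2: improving the exponent.* With $L_p=\Delta-(p/r)\partial_r$, Eqs. (3) read
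$$
\begin{aligned}
\Delta\hat U&=e^{2U}|\nabla\chi|^2+2e^{4U}|\Theta|^2,\\
L_2\chi&=(2ie^{2U}\Theta-2\nabla\hat U)\cdot\nabla\chi,\\
L_4v&=-4\nabla\hat U\cdot\Theta+\operatorname{Im}(\bar\chi L_4\chi).
\end{aligned} \tag{A2}
$$
On a ball of radius $r/2$ at distance $r$ from the axis, a dilation moves the image of $\Phi$ into a fixed compact set. By (F2) and linear interior estimates, (A1) can then be differentiated, with each derivative costing one power of $r$.

Thus $\Delta\hat U=O(r^{2a-2})$. Since $\hat U$ is bounded, this equation holds across $r=0$. Estimating the Newtonian potential gives $\nabla\hat U=O(r^{a-1})$. Therefore
$$
L_2\chi=O(r^{2a-1}),\qquad L_4v=O(r^{2a}).
$$

For $a'\le2a$ with $0<a'<1$, and for small $c_1>0$, direct calculation gives
$$
L_2\,r^{1+a'}=-(1-a'^2)\,r^{a'-1},\qquad L_4\big(r^2+c_1|y-y_0|^2\big)^{1+a}\le-c_2\,r^{2a}
$$
with $c_2>0$. Use $Ar^{1+a'}+C|y-y_0|^2$ as a barrier for the real and imaginary parts of $\chi$, and a multiple of the second function as a barrier for $v$. This gives $\chi=O(r^{1+a'})$ and $v=O(r^{2+2a})$.

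After finitely many repetitions, $\chi=O(r^{2-\lambda})$ and $v=O(r^{4-\lambda})$ for any given $\lambda>0$, with the corresponding gradient bounds. Consequently $\hat U\in W^{2,p}$ for all finite $p$. In particular, $\nabla\hat U$ is bounded and $\hat U_r/r=O(r^{-\lambda})$.

*Step 3: smoothness.* Put $f=\chi/r^2$ and $g=v/r^4$. With $e_r=\nabla r$, define
$$
P=r\nabla f+2fe_r,\qquad Y=r\nabla g+4ge_r-r\operatorname{Im}(\bar f\,\nabla f).
$$
Let $\Delta_d$ be the Laplacian on $\mathbb R^d\times\mathbb R^n$, with $r$ the radius in $\mathbb R^d$. Then (A2) becomes
$$
\begin{aligned}
\Delta_2\hat U&=e^{2\hat U}|P|^2+2e^{4\hat U}r^2|Y|^2,\\
\Delta_4f&=2ie^{2\hat U}\,Y\cdot P-2\nabla\hat U\cdot\nabla f-4f\,\hat U_r/r,\\
\Delta_6g&=-4\nabla\hat U\cdot Y/r+\operatorname{Im}\big[\bar f\,(\Delta_4f-2f_r/r)\big].
\end{aligned}
$$
In what follows $\lambda>0$ is arbitrarily small. We have $f=O(r^{-\lambda})$ and $\Delta_4f=O(r^{-1-\lambda})$, so the second equation holds across $r=0$. The Newtonian potential gives $\nabla f=O(r^{-\lambda})$. Hence $\Delta_4f=O(r^{-\lambda})$, and $f\in W^{2,p}$ for all finite $p$. The same two steps then apply to $g$. So $\hat U$, $f$ and $g$ are of class $C^{1,1/2}$.

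The system is triangular. Suppose all three functions are $C^{m,1/2}$.

1. The first equation and the Schauder estimates give $\hat U\in C^{m+1,1/2}$, so $\hat U_r/r\in C^{m-1,1/2}$.
2. The second equation then gives $f\in C^{m+1,1/2}$, so $f_r/r\in C^{m-1,1/2}$.
3. The third equation then gives $g\in C^{m+1,1/2}$.

By induction, all three functions are smooth and even in $r$, with uniform bounds. They are therefore smooth functions of $(r^2,y)$. $\square$
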